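\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\grad}{\mathbf{grad}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\underline{\boldsymbol{K}}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\F}{\boldsymbol{F}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Ltwo}{\mathrm{L}^2(\Omega)}
\newcommand{\LLtwo}{\mathbf{L}^2(\Omega)}
\newcommand{\Hone}{\mathrm{H}^1_0(\Omega)}
\newcommand{\Hcurl}{\mathbf{H}(\curl;\Omega)}
\newcommand{\Hocurl}{\mathbf{H}_0(\curl;\Omega)}
\newcommand{\jump}[1]{[\![#1]\!]}

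\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{hpthss}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Waves in absorbing plasmas: a direct proof]{Electromagnetic waves in absorbing magnetised plasmas: a direct solution of the mixed and domain-decomposed formulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Back, Hattori, Labrunie, Roche and Bertrand proved that a domain-decomposed, mixed augmented formulation of the time-harmonic Maxwell equations in an absorbing plasma is well-posed and equivalent to the one-domain formulation. We give a short proof by writing down the solution, for arbitrary data, in terms of one scalar Dirichlet problem and one coercive curl--curl problem. No inf-sup condition or saddle-point theorem is needed. The equivalence and the representation of the interface multipliers are special cases of the solution formula.

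\medskip
\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Back, Hattori, Labrunie, Roche et Bertrand sur la d\'ecomposition de domaine pour les \'equations de Maxwell dans un plasma absorbant. La solution s'\'ecrit explicitement \`a partir de deux probl\`emes coercifs, sans condition inf-sup. La m\^eme formule fournit l'\'equivalence des formulations et la description des multiplicateurs d'interface.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Waves launched into a tokamak plasma give up energy to the particles through collisions and Landau damping. In the time-harmonic regime, this leads to Maxwell's equations with an anisotropic, non-Hermitian response tensor~$\K$. For numerical purposes, it is useful to add a divergence term to the variational formulation, to enforce the divergence condition by a multiplier, and to split the domain into subdomains coupled by a second multiplier~\cite{Ciar05,AsSS11}.

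\medbreak

The resulting three-field problem was analysed by Back, Hattori, Labrunie, Roche and Bertrand~\cite{BHL+15}. Their main result \cite[\S5.3]{BHL+15} is that it is well-posed and equivalent to the one-domain problem, the interface multiplier having the components $\lambda_n=0$ and $\blam_\top=(\curl\E)_\top$. They obtain coercivity from a theorem of S\'ebelin \emph{et al.}, prove an inf-sup condition for the two constraints together, and apply the Babu\v{s}ka--Brezzi theorem. For the equivalence they need a separate and longer argument, which uses two Helmholtz decompositions to represent the functionals that vanish on fields without jumps.

\medbreak

We know of no other published proof for this formulation, but several later works bear on parts of it. Well-posedness and coercivity in one domain have been studied for general elliptic tensors in~\cite{ChCM21,CiMo26}. The T-coercivity method of~\cite{BaCi24} treats mixed problems through a global inf-sup condition. Closest to our subject, Carstensen, Demkowicz and Gopalakrishnan \cite[\S3]{CaDG16} deduce the stability of a formulation with broken test spaces from two inf-sup conditions, one for the unbroken problem and one for the interface term. Berchenko-Kogan and Stern \cite[\S3]{BKSt21} identify the multipliers of an unaugmented Maxwell formulation by Green's formula. To reach the results of~\cite{BHL+15} along these lines, one would still have to solve the one-domain saddle-point problem, and to describe the multipliers when the tangential and conormal jumps of the same field are both constrained.

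\medbreak

In this article we replace these steps with one computation. A right-hand side is given by three square integrable coefficients, which multiply the test field~$\F$, its curl, and the divergence of~$\K\F$. Once the interface term is written as a volume integral, the left-hand side has the same shape. Equating the coefficients gives a triangular system, which is solved by applying the Lax--Milgram lemma twice. The formula so obtained holds for all data. One choice of data yields the representation of the multipliers, and another yields the equivalence. As a by-product, the mixed formulations require no condition on the augmentation parameter.

\smallbreak

The ingredients are not new in themselves. Parametrising interface multipliers by global fields goes back to Raviart and Thomas~\cite{RaTh77}; see also~\cite{CaDG16,BKSt21}. Testing with gradients to find the multiplier of the divergence constraint is customary for the mixed formulations of~\cite{Kiku87,DeVa98}. The three-coefficient form of a functional is the starting point of the representation lemma in~\cite{BHL+15}. Our contribution is to combine them into an explicit inverse of the whole system.

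\smallbreak

The article is organised as follows. We recall the model in~\S\ref{sec-model} and its one-domain formulations in~\S\ref{sec-varia}. These are solved in~\S\ref{sec-welpo}, which recovers the well-posedness theorems of \cite[\S4.2]{BHL+15}. The decomposed formulation is treated in~\S\ref{sec-domdec}, where the main result appears as Theorems \ref{thm-dd} and~\ref{thm-equiv}. No result of~\cite{BHL+15} is assumed.

\section{Model problem}
\label{sec-model}

The plasma fills a bounded Lipschitz curved polyhedron $\Omega\subset\mathbb{R}^3$, with boundary~$\Gamma$ and outward unit normal~$\nn$. Let $\omega>0$ be the wave frequency and $\kappa:=\omega^2/c^2$. The electric field satisfies
\begin{equation}
\curl\curl\E-\kappa\,\K\E=\ff,\qquad \dive(\K\E)=g\qquad\text{in }\Omega,
\label{eq:model}
\end{equation}
where $\dive\ff=-\kappa g$. The boundary consists of a perfect conductor~$\Gamma_C$, on which $\E\times\nn=\boldsymbol{0}$, and an antenna~$\Gamma_A$, on which either $\E\times\nn$ or $\curl\E\times\nn=\ii\omega\mu_0\,\boldsymbol{j}_A$ is prescribed.

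\medbreak

The response tensor $\K$ is a measurable matrix field. At each point, take an orthonormal frame $(\boldsymbol{e}_1,\boldsymbol{e}_2,\boldsymbol{e}_3)$ with $\boldsymbol{e}_3$ along the static magnetic field. In this frame \cite[\S2.2]{BHL+15},
\begin{equation*}
\K=\begin{pmatrix} S&-\ii D&0\\ \ii D&S&0\\ 0&0&P+\ii\gamma_e/(\varepsilon_0\omega)\end{pmatrix},
\end{equation*}
where, with $\alpha:=\omega+\ii\nu_c$,
\begin{equation*}
S=1-\frac{\alpha}{\omega}\sum_\varsigma\frac{\omega_{p\varsigma}^2}{\alpha^2-\omega_{c\varsigma}^2},\qquad
D=\frac1\omega\sum_\varsigma\frac{\delta_\varsigma\,\omega_{c\varsigma}\,\omega_{p\varsigma}^2}{\alpha^2-\omega_{c\varsigma}^2},\qquad
P=1-\sum_\varsigma\frac{\omega_{p\varsigma}^2}{\omega\alpha}.
\end{equation*}
The sums run over finitely many particle species, with plasma frequencies~$\omega_{p\varsigma}$, cyclotron frequencies~$\omega_{c\varsigma}$ and charge signs $\delta_\varsigma=\pm1$. Absorption is described by the collision frequency~$\nu_c$ and the Landau coefficient~$\gamma_e$. We work throughout under the assumption of~\cite{BHL+15}.

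\begin{hpthss}
\label{hyp}
On $\Omega$, the functions $\nu_c$, $\omega_{p\varsigma}$ and $\omega_{c\varsigma}$ take their values in a compact subset of $(0,\infty)$, and $\gamma_e$ in a compact subset of $[0,\infty)$.
\end{hpthss}

\section{Variational formulations}
\label{sec-varia}

\subsection{Functional setting}
All spaces are complex. The inner product $(\cdot\mid\cdot)$ of $\Ltwo$ or $\LLtwo:=\Ltwo^3$ is linear in its first argument, and $\|\cdot\|$ is the associated norm. A prime denotes the space of continuous anti-linear forms. We call a problem \emph{well-posed} if it has a unique solution for all data, and this solution depends continuously on them.

The only existence theorem we need, apart from that of Riesz, is the Lax--Milgram lemma. It states that if $c$ is a continuous sesquilinear form on a Hilbert space~$Y$, with $|c(v,v)|\ge c_0\|v\|_Y^2$ for some $c_0>0$, then for every $l\in Y'$ there is a unique $u\in Y$ with $c(u,\cdot)=l$, and $\|u\|_Y\le\|l\|_{Y'}/c_0$.

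\medbreak

Let $\mathbf{V}$ be a closed subspace of $\Hcurl$ containing $\Hocurl$. Thus $\grad\theta\in\mathbf{V}$ for all $\theta\in\Hone$. For the essential condition on the antenna, $\mathbf{V}=\Hocurl$. For the natural condition, $\mathbf{V}$ consists of the fields whose tangential trace vanishes on~$\Gamma_C$. We set
\begin{equation*}
\mathbf{X}:=\{\vv\in\mathbf{V}:\dive(\K\vv)\in\Ltwo\},\qquad
\|\vv\|_{\mathbf{X}}^2:=\|\vv\|^2+\|\curl\vv\|^2+\|\dive(\K\vv)\|^2,
\end{equation*}
and write $\mathbf{X}_N$ for this Hilbert space when $\mathbf{V}=\Hocurl$. For $s\in\mathbb{C}$, let
\begin{align*}
a(\uu,\vv)&:=(\curl\uu\mid\curl\vv)-\kappa\,(\K\uu\mid\vv),\\
a_s(\uu,\vv)&:=a(\uu,\vv)+s\,(\dive(\K\uu)\mid\dive(\K\vv)).
\end{align*}

\subsection{Non-mixed and mixed formulations}
Let $l\in\mathbf{V}'$ and $L\in\mathbf{X}'$. The \emph{plain} and \emph{augmented} formulations are:\quad
\emph{Find $\E\in\mathbf{V}$, respectively $\E\in\mathbf{X}$, such that}
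\begin{align}
a(\E,\F)&=l(\F),\quad\forall\F\in\mathbf{V};\label{eq:P}\\
a_s(\E,\F)&=L(\F),\quad\forall\F\in\mathbf{X}.\label{eq:A}
\end{align}
For $g\in\mathrm{H}^{-1}(\Omega)$, the \emph{mixed unaugmented} formulation is:\quad
\emph{Find $(\E,\phi)\in\mathbf{V}\times\Hone$ such that}
\begin{equation}
a(\E,\F)-(\grad\phi\mid\K\F)=l(\F),\quad\forall\F\in\mathbf{V};\qquad\dive(\K\E)=g.
\label{eq:M}
\end{equation}
For $g\in\Ltwo$, the \emph{mixed augmented} formulation is:\quad
\emph{Find $(\E,p)\in\mathbf{X}\times\Ltwo$ such that}
\begin{equation}
a_s(\E,\F)+(p\mid\dive(\K\F))=L(\F),\quad\forall\F\in\mathbf{X};\qquad\dive(\K\E)=g.
\label{eq:MA}
\end{equation}

We call the data \emph{compatible} if $g\in\Ltwo$ and
\begin{equation}
l(\grad\theta)=\kappa\,(g\mid\theta),\quad\forall\theta\in\Hone;\qquad
L(\F)=l(\F)+s\,(g\mid\dive(\K\F)).
\label{eq:compat}
\end{equation}
The first condition holds for the volume sources of~\eqref{eq:model}, with $l(\F)=(\ff\mid\F)$. It also holds for an antenna current, with $l(\F)=\ii\omega\mu_0\langle\boldsymbol{j}_A,\F_\top\rangle$ and $g=0$; here $\F_\top:=\nn\times(\F\times\nn)$. Non-homogeneous essential conditions are covered by Remark~\ref{rmk-lift}.

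\section{Well-posedness in one domain}
\label{sec-welpo}

\subsection{Spectral bounds and coercivity}
This subsection gives short proofs of estimates found in \cite[\S4]{BHL+15}. There, the use of the imaginary part to control the lower-order term is credited to S\'ebelin \emph{et al.}

\begin{lmm}
\label{lem-K}
There are constants $\eta\ge\zeta>0$ such that, on $\Omega$,
\begin{equation*}
|\K\zz|\le\eta\,|\zz|\quad\text{and}\quad\Im(\zz^*\K\zz)\ge\zeta\,|\zz|^2,\qquad\forall\zz\in\mathbb{C}^3.
\end{equation*}
\end{lmm}
\begin{proof}
The matrix $\K$ is diagonal in the orthonormal basis $(\boldsymbol{e}_1\pm\ii\boldsymbol{e}_2)/\sqrt2$, $\boldsymbol{e}_3$. Its eigenvalues $S\pm D$ and $P+\ii\gamma_e/(\varepsilon_0\omega)$ are, for $m=\pm1$ and $m=0$,
\begin{equation*}
k_m=1-\frac1\omega\sum_\varsigma\frac{\omega_{p\varsigma}^2}{d_{m\varsigma}}+(1-m^2)\,\frac{\ii\gamma_e}{\varepsilon_0\omega},\qquad
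d_{m\varsigma}:=\omega+m\,\delta_\varsigma\,\omega_{c\varsigma}+\ii\nu_c.
\end{equation*}
By Hypothesis~\ref{hyp}, $|d_{m\varsigma}|$ lies between two positive constants. Since $\Im(-1/d_{m\varsigma})=\nu_c/|d_{m\varsigma}|^2$, we get uniform bounds $|k_m|\le\eta$ and $\Im k_m\ge\zeta>0$.
\end{proof}

\begin{prpstn}
\label{pro-LM}
The plain formulation \eqref{eq:P} is well-posed. So are the Dirichlet problems in $\Hone$ for the operators $\dive(\K\grad\cdot)$ and $\dive(\K^*\grad\cdot)$, with data in $\mathrm{H}^{-1}(\Omega)$. The augmented formulation \eqref{eq:A} is well-posed if $\Re s>0$ and $\Im s\le0$.
\end{prpstn}
\begin{proof}
By Lemma~\ref{lem-K}, all the forms involved are continuous, and
\begin{equation}
\kappa\zeta\,\|\vv\|^2\le-\Im a(\vv,\vv),\qquad
\|\curl\vv\|^2\le\Re a(\vv,\vv)+\kappa\eta\,\|\vv\|^2.
\label{eq:coer}
\end{equation}
Hence $\|\vv\|^2+\|\curl\vv\|^2\le C\,|a(\vv,\vv)|$. If $\Re s>0$ and $\Im s\le0$, both inequalities also hold for~$a_s$, with $\Re s\,\|\dive(\K\vv)\|^2$ added to the left-hand side of the second. Finally $|(\K\grad\theta\mid\grad\theta)|\ge\zeta\,\|\grad\theta\|^2$, and likewise for~$\K^*$. With Poincar\'e's inequality for the scalar problems, the Lax--Milgram lemma applies in every case.
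\end{proof}

\begin{rmrk}
\label{rmk-lift}
Let $\widetilde\E\in\Hcurl$ lift a non-homogeneous essential condition. After adding the gradient of the solution to a scalar Dirichlet problem, we may assume $\dive(\K\widetilde\E)=0$. The problem for $\E-\widetilde\E$ then has the compatible data $l=-a(\widetilde\E,\cdot)$ and $g=0$.
\end{rmrk}

\subsection{Elimination of the divergence constraint}

\begin{prpstn}
\label{pro-tri}
The formulation \eqref{eq:M} is equivalent to the triangular system
\begin{align}
(\grad\phi\mid\K\grad\theta)&=\kappa\,\langle g,\theta\rangle-l(\grad\theta),&&\forall\theta\in\Hone,\label{eq:T1}\\
a(\E,\F)&=l(\F)+(\grad\phi\mid\K\F),&&\forall\F\in\mathbf{V}.\label{eq:T2}
\end{align}
It is therefore well-posed, and $\phi=0$ for compatible data.
\end{prpstn}
\begin{proof}
Equation \eqref{eq:T2} is the first equation of~\eqref{eq:M}. With $\F=\grad\theta$, it gives
\begin{equation*}
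(\grad\phi\mid\K\grad\theta)=\kappa\,\langle\dive(\K\E),\theta\rangle-l(\grad\theta).
\end{equation*}
So, when \eqref{eq:T2} holds, \eqref{eq:T1} is equivalent to $\dive(\K\E)=g$. By Proposition~\ref{pro-LM}, \eqref{eq:T1} determines~$\phi$ and then \eqref{eq:T2} determines~$\E$, both continuously. Under~\eqref{eq:compat}, the right-hand side of \eqref{eq:T1} is zero.
\end{proof}

\begin{thrm}
\label{thm-one}
The formulation \eqref{eq:MA} is well-posed for every $s\in\mathbb{C}$. If the data are compatible and $\E$ solves~\eqref{eq:P}, then $\E$ solves~\eqref{eq:A}, and $(\E,0)$ is the solution of both \eqref{eq:M} and~\eqref{eq:MA}.
\end{thrm}
\begin{proof}
For zero data, the test field $\F=\E$ gives $a(\E,\E)=0$, so $\E=\boldsymbol{0}$ by~\eqref{eq:coer}. Then take $\F=\grad\psi$, where $\psi\in\Hone$ solves $\dive(\K\grad\psi)=p$. This gives $\|p\|^2=0$ and proves uniqueness.

By Riesz's theorem in~$\mathbf{X}$, any $L\in\mathbf{X}'$ has the form
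\begin{equation}
L(\F)=(\ff_0\mid\F)+(\ff_1\mid\curl\F)+(f_2\mid\dive(\K\F)),
\label{eq:riesz}
\end{equation}
with $\|\ff_0\|^2+\|\ff_1\|^2+\|f_2\|^2=\|L\|_{\mathbf{X}'}^2$. Let $(\E,\phi)$ solve \eqref{eq:M} with the given~$g$ and
\begin{equation}
l(\F):=(\ff_0\mid\F)+(\ff_1\mid\curl\F).
\label{eq:l}
\end{equation}
Then $\E\in\mathbf{X}$. Since $-(\grad\phi\mid\K\F)=(\phi\mid\dive(\K\F))$ for $\F\in\mathbf{X}$, the pair $(\E,\ \phi+f_2-sg)$ solves~\eqref{eq:MA}, and it is bounded in terms of the data.

For compatible data, Proposition~\ref{pro-tri} shows that the solution of \eqref{eq:P} satisfies $\dive(\K\E)=g$. The last assertion follows by substitution.
\end{proof}

\section{Non-overlapping domain decomposition}
\label{sec-domdec}

As in \cite[\S5]{BHL+15}, we now take $\mathbf{V}=\Hocurl$. The domain is divided into disjoint Lipschitz subdomains $\Omega_1,\dots,\Omega_{N_d}$, with outward normals~$\nn_i$, whose closures cover~$\overline\Omega$. The exterior boundaries $\Gamma_i=\Gamma\cap\partial\Omega_i$ and the interfaces $\Sigma_{i,j}=\partial\Omega_i\cap\partial\Omega_j$ ($i\ne j$) are made of finitely many smooth faces, edges and vertices. The union of the interfaces is denoted by~$\Sigma$.

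\subsection{Variational formulation}
We write $\curl_h$ and $\dive_h$ for the operators applied in each subdomain separately. Let $\mathbf{W}_N$ be the Hilbert space of fields $\F\in\LLtwo$ such that $\curl_h\F$ and $\dive_h(\K\F)$ are square integrable and $\F\times\nn=\boldsymbol{0}$ on each~$\Gamma_i$. Its norm and the form~$a_s$ are defined as on~$\mathbf{X}$, using $\curl_h$ and~$\dive_h$. The conormal and tangential jumps across the interfaces are collected in
\begin{equation*}
\jump{\F}:=\big([\K\F\cdot\nn]_\Sigma,\ [\F\times\nn]_\Sigma\big).
\end{equation*}
The space $\mathbb{S}$, called $\mathbb{S}_\Sigma^W$ in~\cite{BHL+15}, is the range of this mapping on~$\mathbf{W}_N$, with the norm $\|\bchi\|_{\mathbb{S}}=\inf\{\|\F\|_{\mathbf{W}_N}:\jump{\F}=\bchi\}$. By the usual gluing rule,%
\footnote{By Green's formulas, the distributions $\dive(\K\F)-\dive_h(\K\F)$ and $\curl\F-\curl_h\F$ coincide up to sign with the two jumps near an interior point of a face of~$\Sigma$. So fields of $\mathbf{X}_N$ have no jumps. Conversely, suppose that the jumps vanish, and compute the second distribution in~$\mathbb{R}^3$ after extension by zero. Both distributions are then of class $\mathrm{H}^{-1}$ and supported on the edges and vertices. This set has finite length, hence zero $\mathrm{H}^1$-capacity \cite[\S4.7]{EvGa92}. So both vanish, which means $\F\in\mathbf{X}_N$.}
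the kernel of the mapping is~$\mathbf{X}_N$. Thus $\mathbb{S}$ is the quotient $\mathbf{W}_N/\mathbf{X}_N$, and $\mathbb{S}'$ is identified isometrically with the forms in $\mathbf{W}_N'$ that vanish on~$\mathbf{X}_N$.

\medbreak

Given $(L,g,\bchi)\in\mathbf{W}_N'\times\Ltwo\times\mathbb{S}$, the decomposed formulation is:\quad
\emph{Find $(\E,p,\blam)\in\mathbf{W}_N\times\Ltwo\times\mathbb{S}'$ such that}
\begin{align}
a_s(\E,\F)+(p\mid\dive_h(\K\F))+\langle\blam,\jump{\F}\rangle&=L(\F),\quad\forall\F\in\mathbf{W}_N,\label{eq:D1}\\
\dive_h(\K\E)&=g,\label{eq:D2}\\
\jump{\E}&=\bchi.\label{eq:D3}
\end{align}
This is the problem of \cite[\S5.2]{BHL+15} with arbitrary right-hand sides.%
\footnote{There, \eqref{eq:D2} and \eqref{eq:D3} are tested against $\Ltwo$ and $\mathbb{S}'$, which is equivalent. We take the interface term to be anti-linear in~$\F$, as in the proof of equivalence in~\cite{BHL+15}.}
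The model \eqref{eq:model}, with $\E\times\nn=\boldsymbol{0}$ on~$\Gamma$, corresponds to $\ff\in\LLtwo$ and
\begin{equation}
L(\F)=(\ff\mid\F)+s\,(g\mid\dive_h(\K\F)),\qquad\dive\ff=-\kappa g,\qquad\bchi=0.
\label{eq:phys}
\end{equation}

\medbreak

For $\theta\in\Hone$ and $\G\in\Hcurl$, we define $\Lambda(\theta,\G)\in\mathbb{S}'$ by
\begin{equation}
\begin{split}
\langle\Lambda(\theta,\G),\jump{\F}\rangle:={}&(\grad\theta\mid\K\F)+(\theta\mid\dive_h(\K\F))\\
&+(\curl\G\mid\F)-(\G\mid\curl_h\F).
\end{split}
\label{eq:Lambda}
\end{equation}
This makes sense because the right-hand side vanishes for $\F\in\mathbf{X}_N$, by integration by parts in~$\Omega$. The Cauchy--Schwarz inequality gives
\begin{equation}
\|\Lambda(\theta,\G)\|_{\mathbb{S}'}\le(1+\eta)\,\|\theta\|_{\mathrm{H}^1}+\|\G\|_{\mathbf{H}(\curl)}.
\label{eq:Lbound}
\end{equation}
Integrating by parts in each subdomain turns \eqref{eq:Lambda} into
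\begin{equation*}
\sum_i\Big[\langle\theta,\K\F_i\cdot\nn_i\rangle_{\partial\Omega_i}+\langle\G_\top,\F_i\times\nn_i\rangle_{\partial\Omega_i}\Big],\qquad\F_i:=\F_{|\Omega_i},
\end{equation*}
with the trace dualities of~\cite{BuCi01}; recall that $\theta$ and $\F\times\nn$ vanish on~$\Gamma$. This is the interface pairing of \cite[\S5.2]{BHL+15}. In the terminology of that article, $\blam=\Lambda(\theta,\G)$ is the multiplier with \emph{components} $\lambda_n=\theta_{|\Sigma}$ and $\blam_\top=\G_{\top|\Sigma}$.

\subsection{Well-posedness and equivalence}

\begin{thrm}
\label{thm-dd}
For every $s\in\mathbb{C}$ and all data, the formulation \eqref{eq:D1}--\eqref{eq:D3} has a unique solution, and
\begin{equation*}
\|\E\|_{\mathbf{W}_N}+\|p\|+\|\blam\|_{\mathbb{S}'}\le C\,\big(\|L\|_{\mathbf{W}_N'}+\|g\|+\|\bchi\|_{\mathbb{S}}\big).
\end{equation*}
The constant $C$ depends only on $\Omega$, $\kappa$, $\zeta$, $\eta$ and~$s$.
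\end{thrm}
\begin{proof}
\emph{Uniqueness.} For zero data, \eqref{eq:D3} gives $\E\in\mathbf{X}_N$. Restricting \eqref{eq:D1} to $\F\in\mathbf{X}_N$, we get $(\E,p)=(\boldsymbol{0},0)$ from Theorem~\ref{thm-one}. Then \eqref{eq:D1} says that $\blam$ vanishes on every jump, so $\blam=0$.

\smallbreak

\emph{Existence.} After subtracting from $\E$ the field of least norm with jump~$\bchi$, we may assume $\bchi=0$. By Riesz's theorem in~$\mathbf{W}_N$, write
\begin{equation*}
L(\F)=(\ff_0\mid\F)+(\ff_1\mid\curl_h\F)+(f_2\mid\dive_h(\K\F)).
\end{equation*}
Let $(\E,\phi)$ be the solution of \eqref{eq:M} given by Proposition~\ref{pro-tri}, with $l$ as in~\eqref{eq:l}. Then $\E\in\mathbf{X}_N$ satisfies \eqref{eq:D2} and~\eqref{eq:D3}. Set $\G:=\curl\E-\ff_1$. Taking smooth, compactly supported test fields in~\eqref{eq:T2}, we find
\begin{equation}
\curl\G=\ff_0+\kappa\,\K\E+\K^*\grad\phi,
\label{eq:curlG}
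\end{equation}
so $\G\in\Hcurl$. We may therefore define
\begin{equation}
p:=\phi+f_2-sg,\qquad\blam:=\Lambda(-\phi,\G).
\label{eq:sol}
\end{equation}
By~\eqref{eq:Lambda}, for every $\F\in\mathbf{W}_N$ the left-hand side of \eqref{eq:D1} equals
\begin{multline*}
(\curl\G-\kappa\,\K\E-\K^*\grad\phi\mid\F)+(\curl\E-\G\mid\curl_h\F)\\
+(sg+p-\phi\mid\dive_h(\K\F)).
\end{multline*}
The three coefficients are $\ff_0$, $\ff_1$ and~$f_2$. Hence \eqref{eq:D1} holds.

\smallbreak

\emph{Estimate.} The construction is valid for any square integrable coefficients representing~$L$, and those given by Riesz's theorem have norms at most $\|L\|_{\mathbf{W}_N'}$. Proposition~\ref{pro-tri} then bounds $(\E,\phi)$. The bounds on $\G$, $p$ and~$\blam$ follow from their definitions, \eqref{eq:curlG} and~\eqref{eq:Lbound}.
\end{proof}

The formula \eqref{eq:sol} also yields the representation lemma of \cite[\S5.3]{BHL+15}. For the uniqueness of the components, we merge the two test fields used there into one.

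\begin{lmm}
\label{lem-rep}
Every $\bmu\in\mathbb{S}'$ equals $\Lambda(\theta,\G)$ for some $\theta\in\Hone$ and $\G\in\Hcurl$. The components $\theta_{|\Sigma}$ and $\G_{\top|\Sigma}$ are determined by~$\bmu$.
\end{lmm}
\begin{proof}
For the data $L=\langle\bmu,\jump{\cdot}\rangle$, $g=0$, $\bchi=0$, the unique solution of \eqref{eq:D1}--\eqref{eq:D3} is $(\boldsymbol{0},0,\bmu)$. By~\eqref{eq:sol}, $\bmu$ has the required form.

Now suppose $\Lambda(\theta,\G)=0$. Choose $r\in\mathrm{L}^2(\Sigma)$, an index~$i$ and $\ww\in\mathrm{C}_c^\infty(\Omega)^3$. Let $\vv$ equal $\ww$ in~$\Omega_i$ and $\boldsymbol{0}$ elsewhere. By Proposition~\ref{pro-LM}, there is $\psi\in\Hone$ such that $\F:=\vv+\grad\psi$ satisfies
\begin{equation*}
(\K\F\mid\grad\xi)=\int_\Sigma r\,\overline\xi\,\mathrm{d}\sigma,\quad\forall\xi\in\Hone.
\end{equation*}
In particular $\dive_h(\K\F)=0$, so $\F\in\mathbf{W}_N$. Since $(\curl\G\mid\grad\psi)=0$, the definition \eqref{eq:Lambda} gives
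\begin{equation*}
0=\int_\Sigma\theta\,\overline r\,\mathrm{d}\sigma+\int_{\Omega_i}\big(\curl\G\cdot\overline\ww-\G\cdot\curl\overline\ww\big)\,\mathrm{d}\Omega.
\end{equation*}
Taking $\ww=\boldsymbol{0}$ and $r=\theta_{|\Sigma}$ shows that $\theta_{|\Sigma}=0$. Taking $r=0$ and $\ww$ arbitrary shows that $\G\times\nn_i=\boldsymbol{0}$ on $\partial\Omega_i\cap\Omega$ for every~$i$, that is, $\G_{\top|\Sigma}=\boldsymbol{0}$.
\end{proof}

\begin{thrm}
\label{thm-equiv}
Let the data be given by~\eqref{eq:phys}. A triple $(\E,p,\blam)$ solves \eqref{eq:D1}--\eqref{eq:D3} if and only if $(\E,p)$ solves the one-domain formulation \eqref{eq:MA} in $\mathbf{X}_N\times\Ltwo$ and $\blam$ is the multiplier with components
\begin{equation*}
\lambda_n=0,\qquad\blam_\top=(\curl\E)_{\top|\Sigma}.
\end{equation*}
Moreover, $p=0$.
\end{thrm}
\begin{proof}
In the construction of Theorem~\ref{thm-dd}, take $(\ff_0,\ff_1,f_2)=(\ff,\boldsymbol{0},sg)$. The data are compatible, so $\phi=0$ and $\E$ solves~\eqref{eq:P}. By~\eqref{eq:sol}, the unique solution of the decomposed formulation is $(\E,\,0,\,\Lambda(0,\curl\E))$. By Theorem~\ref{thm-one}, the unique solution of \eqref{eq:MA} is $(\E,0)$. This proves both implications, and Lemma~\ref{lem-rep} shows that the multiplier has no other components.
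\end{proof}

\begin{rmrk}
The tensor $\K$ enters the proofs only through Lemma~\ref{lem-K}. The results therefore hold for every bounded measurable tensor whose imaginary part $(\K-\K^*)/(2\ii)$ is uniformly positive definite. For such a tensor, smooth fields need not belong to $\mathbf{X}_N$ or~$\mathbf{W}_N$, and we have not assumed that they do.
\end{rmrk}

\end{document}
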